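\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cV{{\mathcal V}}
\newcommand\BBB{\mathbb{B}}
\newcommand\PPP{\mathbb{P}}
\newcommand\QQQ{\mathbb{Q}}
\newcommand\rank{\mathrm{rank}}
\newcommand\dom{\mathrm{dom}}
\newcommand\Fn{\mathrm{Fn}}

\title{Countable Levels of Compact Scattered Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the principle $C^s(\omega_2)$ implies that every compact
scattered space has at most $\aleph_1$ countable levels. The same bound
follows from a weaker free set principle, which holds in both the Cohen
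and the random extensions of a model of CH. This answers two questions
of Kunen. We also prove the bound after every finite support iteration
of Suslin ccc forcings coded in a ground model of CH, although both
principles can fail there.
\end{abstract}

\maketitle

By a space we always mean a Hausdorff space. We first fix our
terminology for Cantor-Bendixson levels, and add one further notion:

\begin{definition}
Let $X$ be a space, and let $X^{(\alpha)}$ be its $\alpha$th
Cantor-Bendixson derivative.
\begin{itemize}
\item[1.] $X$ is \emph{scattered} iff one of its derivatives is empty.
The index of the first empty derivative is the \emph{height} of $X$.
\item[2.] The \emph{levels} of $X$ are the nonempty sets of the form
$X^{(\alpha)} \setminus X^{(\alpha+1)}$.
\item[3.] A \emph{separable $\kappa$-chain} in $X$ is a strictly
decreasing sequence $\langle X_\alpha : \alpha < \kappa \rangle$ of
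closed separable subsets of $X$.
\end{itemize}
\end{definition}
\noindent
Each level of a scattered space is dense in the corresponding
derivative, so $\kappa$ countable levels yield a separable
$\kappa$-chain.

The number of countable levels that a compact scattered space can have
depends on the model of set theory. We use Kunen's \cite{Ku} labels for
the two basic statements:
\begin{itemize}
\item[$(A)$] Some compact scattered space of height $\omega_2+1$ has
only countable levels.
\item[$(B)$] Every compact scattered space has at most $\aleph_1$
countable levels.
\end{itemize}
CH implies $(B)$, while $(A)$ is consistent by Baumgartner and Shelah
\cite{BS}. Over a model of CH, Just \cite{Ju} refuted $(A)$ in the Cohen
extension; Juh\'asz, Shelah, Soukup, and Szentmikl\'ossy \cite{JSSS}
proved $(B)$ there; and Kunen \cite{Ku} proved $(B)$ in the random and
the side-by-side random extensions. These proofs of $(B)$ use
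automorphisms of the forcing. For $\neg(A)$ there is also an axiomatic
proof: Juh\'asz, Soukup, and Szentmikl\'ossy \cite[Theorem 4.12]{JSS}
derived it from their principle $C^s(\omega_2)$. As noted in
\cite{JSSS}, that proof shows that the countable levels below $\omega_2$
have a nonstationary set of indices. It does not bound their number.

Kunen \cite{Ku} asked whether $C^s(\omega_2)$ implies $(B)$, a question
which he also attributes to \cite{JSSS}. Since $C^s(\omega_2)$ fails in
the random model, he further asked for a derivation of $(B)$ from a
principle which holds in both the Cohen and the random models. We answer
both questions by means of the following principle:

\begin{definition}
\label{def-free}
Suppose that $R \subseteq \bigcup_{k<\omega} (2^\omega)^{k+1}$, and that
$r_\xi \in 2^\omega$ for $\xi < \omega_2$. Let $Y \subseteq \omega_2$.
\begin{itemize}
\item[1.] $\xi$ \emph{depends on} $Y$ iff
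$(r_\xi, r_{\eta_1}, \ldots, r_{\eta_k}) \in R$ for some $k<\omega$ and
some distinct $\eta_1, \ldots, \eta_k \in Y$.
\item[2.] $Y$ is \emph{free} iff no $\xi \in Y$ depends on
$Y \setminus \{\xi\}$.
\end{itemize}
$(F)$ is the statement that whenever $R$ is $F_\sigma$ and no $\xi$
depends on $\{\eta : \eta < \xi\}$, there is an infinite free set.
\end{definition}

Our main result, Theorem \ref{thm-main}, is that
\[
C^s(\omega_2) \ \Longrightarrow\ (F) \ \Longrightarrow\ (B) \ .
\]
By Theorem \ref{thm-sym}, $(F)$ holds in the Cohen, random, and
side-by-side random extensions of a model of CH. On the other hand,
$(F)$ fails whenever there is a $<^*$-increasing $\omega_2$-sequence in
$\omega^\omega$, as in the Hechler model. A separate argument
(Theorem \ref{thm-iter}) shows that $(B)$ holds there too, and after any
finite support iteration of Suslin ccc forcings coded in a model of CH.
We do not settle the question in \cite{JSSS} of whether $\neg(A)$
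implies $(B)$ in ZFC.

Some of our tools come from these papers. Independent sequences are
obtained in \cite{JSSS} and \cite{Ku} by working downward through the
levels, as they are in Lemma \ref{lemma-delete}. Lemma \ref{lemma-C}
isolates the way in which $C^s(\omega_2)$ is used in
\cite[Theorem 4.12]{JSS}, and the counting of ranks in
Lemma \ref{lemma-smallrank} is adapted from \cite{Ku}. The main new
steps are Lemmas \ref{lemma-aleph1}, \ref{lemma-countable},
and \ref{lemma-bigrank}.

We start with the easy implication. By \cite[Definition 2.3]{JSS},
$C(\omega_2)$ says that for every $T \subseteq \omega^{<\omega}$ and all
sets $A(\xi,n) \subseteq \omega$ ($\xi<\omega_2$, $n<\omega$), one of
the following holds:
\begin{itemize}
\item[(i)] There is a cofinal $S \subseteq \omega_2$ such that
$\bigcap_{i<|t|} A(\xi_i, t(i)) \ne \emptyset$ for all $t \in T$ and all
distinct $\xi_i \in S$.
\item[(ii)] There are $t \in T$ and cofinal $S_i \subseteq \omega_2$,
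for $i<|t|$, such that $\bigcap_{i<|t|} A(\xi_i, t(i)) = \emptyset$ for
all distinct $\xi_i \in S_i$.
\end{itemize}
$C^s(\omega_2)$ is the stronger statement with ``stationary'' in place
of ``cofinal''.

\begin{lemma}
\label{lemma-C}
$C(\omega_2)$ implies $(F)$.
\end{lemma}
\begin{proof}
Let $R$ and the $r_\xi$ satisfy the hypothesis of $(F)$. Write
$R = \bigcup_{j<\omega} R_j$, with $R_j$ closed in
$(2^\omega)^{k_j+1}$. Write the complement of $R_j$ as
$\bigcup_{l<\omega} \prod_{i \le k_j} O_{j,l,i}$, where the $O_{j,l,i}$
are open, possibly empty, subsets of $2^\omega$. Let
$(j,i) \mapsto n(j,i)$ be a bijection from the pairs with $i \le k_j$
onto $\omega$, and set
\[
A(\xi, n(j,i)) = \{ l : r_\xi \in O_{j,l,i} \} , \qquad
t_j = \langle n(j,i) : i \le k_j \rangle .
\]
Then $\bigcap_{i \le k_j} A(\xi_i, t_j(i))$ is empty iff
$(r_{\xi_0}, \ldots, r_{\xi_{k_j}}) \in R_j$. For
$T = \{t_j : j<\omega\}$, alternative (ii) is impossible, because
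$\xi_0 \in S_0$ can be chosen above the other $\xi_i$. The set $S$ given
by (i) is free.
\end{proof}

A compact scattered space is zero-dimensional, and none of its closed
subsets maps continuously onto $2^\omega$. So it has no \emph{Cantor
scheme}; that is, no system of nonempty clopen sets $H_s$
($s \in 2^{<\omega}$) in which $H_{s^\frown 0}$ and $H_{s^\frown 1}$ are
disjoint subsets of $H_s$.

Given a separable $\kappa$-chain in a compact scattered $X$, we always
choose countable sets $E_\alpha$ and clopen sets $U_\alpha$ such that
\begin{equation}
\tag{$*$}
\overline{E_\alpha} = X_\alpha , \qquad
U_\alpha \cap X_\alpha \ne \emptyset , \qquad
U_\alpha \cap X_{\alpha+1} = \emptyset .
\end{equation}
For $K \subseteq X$, write $K^0 = K$ and $K^1 = X \setminus K$. From
here through Lemma \ref{lemma-countable}, we fix such objects with
$\kappa = \omega_2$.

\begin{definition}
Let $\tau \le \alpha < \omega_2$. A family $\cV$ of clopen sets
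\emph{reaches} a clopen set $K$ \emph{at} $(\tau,\alpha)$ iff there is
an $H \in \cV$ with $H \cap X_\alpha \ne \emptyset$ and
$H \cap X_\tau \subseteq K$.
\end{definition}

Since $H$ and $H \setminus K$ are open, these two conditions are
equivalent to $H \cap E_\alpha \ne \emptyset$ and
$H \cap E_\tau \subseteq K$. Note that reaching at $(\tau,\alpha)$
implies reaching at $(\tau',\alpha')$ whenever
$\tau \le \tau' \le \alpha' \le \alpha$. The next lemma will be applied
twice:

\begin{lemma}
\label{lemma-delete}
Suppose that $\tau_0 \le \tau_1 \le \cdots < \omega_2$, that
$z \in \bigcap_n X_{\tau_n}$, and that $K_n$, for $n<\omega$, are clopen
neighborhoods of $z$. Then for some $n$, the algebra generated by
$\{K_m : m \ne n\}$ reaches $K_n$ at $(\tau_n,\tau_{n+1})$.
\end{lemma}
\begin{proof}
Assume not. Fix $k<\omega$ and $s \in 2^k$, and for $n \le k$ let
\[
G_n = \bigcap_{i<n} K_i \ \cap \bigcap_{n \le i<k} K_i^{s(i)} .
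\]
We show by downward induction that $G_n$ meets $X_{\tau_n}$. For $n=k$,
the point $z$ is a witness. Now let $n<k$, and assume that $G_{n+1}$
meets $X_{\tau_{n+1}}$. If $s(n)=0$, then $G_n = G_{n+1}$ and we are
done. If $s(n)=1$, let $H$ be the intersection defining $G_n$ with the
factor of index $n$ left out. Then $H$ is in the algebra generated by
$\{K_m : m \ne n\}$, and it meets $X_{\tau_{n+1}}$ because it contains
$G_{n+1}$. By our assumption, $G_n = H \setminus K_n$ meets
$X_{\tau_n}$.

In particular, $G_0 \ne \emptyset$. So the sets
$\bigcap_{i<|s|} K_i^{s(i)}$ form a Cantor scheme, a contradiction.
\end{proof}

Our aim is to reach many of the $U_\eta$ by a single countable family,
with $\tau$ fixed and $\alpha$ arbitrarily large. We first use $(F)$ to
get families of size $\aleph_1$.

\begin{lemma}
\label{lemma-aleph1}
Assume $(F)$. Then there is a $\sigma<\omega_2$ with the following
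property. For each $\alpha \in [\sigma,\omega_2)$, there are
$\gamma(\alpha) \in [\alpha,\omega_2)$ and a family $\cA_\alpha$ of at
most $\aleph_1$ clopen sets which reaches, at $(\sigma,\alpha)$, every
clopen set that meets $X_{\gamma(\alpha)}$.
\end{lemma}
\begin{proof}
If not, choose a nondecreasing sequence
$\langle \sigma_i : i<\omega_1 \rangle$ in $\omega_2$ such that the
property fails for $\sigma = \sigma_i$ at $\alpha = \sigma_{i+1}$. Let
$\beta = \sup_i \sigma_i$. For each $i$, there is a $z_i \in E_\beta$
such that no family of size at most $\aleph_1$ reaches all clopen
neighborhoods of $z_i$ at $(\sigma_i,\sigma_{i+1})$. Otherwise, the
union of countably many such families would reach every clopen set that
meets $X_\beta$. Since $E_\beta$ is countable, there are
$i_0<i_1<\cdots$ for which the $z_{i_n}$ are all the same point $z$.
Let $\tau_n = \sigma_{i_n}$.

By recursion on $\xi<\omega_2$, we can now choose clopen neighborhoods
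$K_{\xi,n}$ of $z$, for $n<\omega$, so that the algebra generated by
$\{K_{\eta,m} : \eta<\xi \ \&\ m<\omega\}$ does not reach $K_{\xi,n}$ at
$(\tau_n,\tau_{n+1})$.

Let $E = \bigcup_n E_{\tau_n}$. Identify $2^\omega$ with the space of
sequences $r = \langle r(n) : n<\omega \rangle$ of subsets of $E$, and
set $r_\xi(n) = K_{\xi,n} \cap E$. Put $(r, r^1, \ldots, r^k)$ into $R$
iff there are $n<\omega$, $y \in E_{\tau_{n+1}}$, and a Boolean
combination $H \subseteq E$ of finitely many of the sets $r^i(m)$, such
that $y \in H$ and $H \cap E_{\tau_n} \subseteq r(n)$. Once $k$, $n$,
$y$, and the Boolean term are fixed, this is a closed condition, so $R$
is $F_\sigma$. By construction, no $\xi$ depends on its predecessors.

By $(F)$, there is a free set consisting of distinct ordinals $\xi_n$,
for $n<\omega$. The sets $K_n = K_{\xi_n,n}$ contradict
Lemma \ref{lemma-delete}.
\end{proof}

The step from $\aleph_1$ down to $\aleph_0$ does not use $(F)$. Call
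$S \subseteq \omega_2$ \emph{$(\tau,\alpha)$-small} iff some countable
family of clopen sets reaches $U_\eta$ at $(\tau,\alpha)$ for all but
boundedly many $\eta \in S$.

\begin{lemma}
\label{lemma-countable}
Assume the conclusion of Lemma \ref{lemma-aleph1}. Then there are a
$\tau<\omega_2$ and a cofinal $S \subseteq \omega_2$ such that $S$ is
$(\tau,\alpha)$-small for every $\alpha \in [\tau,\omega_2)$.
\end{lemma}
\begin{proof}
Fix $\sigma$, the function $\gamma$, and the $\cA_\alpha$. We may assume
that $\cA_\alpha$ is an algebra, and write it as the union of a
nondecreasing sequence $\langle \cB_{\alpha,\nu} : \nu<\omega_1 \rangle$
of countable subalgebras. Say that $H$ \emph{decides} $K$ iff
$H \cap X_\sigma$ is contained in $K$ or disjoint from $K$.

For $\alpha \in [\sigma,\omega_2)$ and $\eta<\omega_2$, let
$d(\alpha,\eta)$ be the least $\nu$ with this property: each
$y \in E_\alpha$ which lies in a member of $\cA_\alpha$ deciding
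$U_\eta$ also lies in a member of $\cB_{\alpha,\nu}$ deciding $U_\eta$.
There is such a $\nu<\omega_1$ because $E_\alpha$ is countable. Let
$W_{\alpha,\nu} = \{\eta : d(\alpha,\eta) \le \nu\}$.

\smallskip\noindent
\textit{Claim 1.} If $K$ is in the algebra generated by
$\{U_\eta : \eta \in W_{\alpha,\nu}\}$ and $K$ meets
$X_{\gamma(\alpha)}$, then $\cB_{\alpha,\nu}$ reaches $K$ at
$(\sigma,\alpha)$.
\smallskip

Shrinking $K$, we may assume that
$K = \bigcap_{i<k} U_{\eta_i}^{s(i)}$, with all
$\eta_i \in W_{\alpha,\nu}$. Choose $H \in \cA_\alpha$ and
$y \in H \cap E_\alpha$ with $H \cap X_\sigma \subseteq K$. Then
$y \in K \cap X_\sigma$, and $H$ decides each $U_{\eta_i}$. Hence there
are $H_i \in \cB_{\alpha,\nu}$ which contain $y$ and decide
$U_{\eta_i}$. Since $y \in H_i \cap X_\sigma$, we must have
$H_i \cap X_\sigma \subseteq U_{\eta_i}^{s(i)}$. So
$\bigcap_{i<k} H_i$ witnesses the claim.

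Now assume that the lemma fails. Let $\chi$ be a large regular cardinal.
Let $\langle M_i : i<\omega_1 \rangle$ be a continuous chain of
countable elementary submodels of $H(\chi)$, with $M_i \in M_{i+1}$,
such that $M_0$ contains $X$, $\sigma$, and all the sequences and
functions fixed so far. Let $M = \bigcup_i M_i$. Then
$\beta = M \cap \omega_2$ is an ordinal of cofinality $\omega_1$, and it
is closed under $\gamma$.

Let $\cI$ be the set of all $S \subseteq \omega_2$ such that, for some
$\tau \in [\sigma,\beta)$, $S$ is $(\tau,\alpha)$-small for every
$\alpha \in [\tau,\beta)$. Then $\cI$ contains the bounded sets and is
closed under subsets. It is closed under countable unions because
$\beta$ has uncountable cofinality. By elementarity and the failure of
the lemma, no cofinal subset of $\omega_2$ which belongs to $M$ is in
$\cI$.

Let $\cJ$ be the closure of $\cI$, formed in transfinitely many stages,
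under the following rule. A set $S$ is put into $\cJ$ if, for some
$\alpha \in [\sigma,\beta)$, the set $S \cap W_{\alpha,\nu}$ is already
in $\cJ$ for uncountably many $\nu<\omega_1$. For $z \in E_\beta$, let
$S(z) = \{\eta : z \in U_\eta\}$.

\smallskip\noindent
\textit{Claim 2.} $S(z) \notin \cJ$ for some $z \in E_\beta$.
\smallskip

Take a countable $N \prec H(\chi)$ containing
$\langle M_i : i<\omega_1 \rangle$, $\cI$, and the sequence of stages of
$\cJ$. Let $\delta = N \cap \omega_1$, so that $N \cap M = M_\delta$.
Set
\[
W = \{ \eta<\omega_2 : d(\alpha,\eta)<\delta \text{ for all }
\alpha \in M_\delta \cap [\sigma,\omega_2) \} .
\]
Then $W \in M$. Also $\beta \in W$, because $\beta \in N$. So $W$ has no
bound in $M \cap \omega_2$, and it follows that $W$ is cofinal in
$\omega_2$. Thus $W \notin \cI$.

We show that $S \cap W \in \cI$ for all $S \in \cJ \cap N$, by induction
on the stage at which $S$ enters $\cJ$. This is clear for $S \in \cI$.
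Otherwise, by elementarity, there is an
$\alpha \in N \cap [\sigma,\beta)$ such that $S \cap W_{\alpha,\nu}$
enters $\cJ$ before $S$ for cofinally many $\nu<\delta$. These countably
many sets belong to $N$, and they cover $S \cap W$ because
$\alpha \in M_\delta$. So $S \cap W \in \cI$ by the inductive
hypothesis.

The countably many sets $S(z)$ belong to $N$. They cover
$\omega_2 \setminus \beta$, since $U_\eta$ meets $X_\beta$ whenever
$\eta \ge \beta$. If all of them were in $\cJ$, we would get
$W \in \cI$. This proves the claim.

Fix $z$ as in Claim 2, and let $S_0 = S(z)$ and $\tau_0 = \sigma$.
Suppose that we have $S_n \notin \cJ$, $\tau_n \in [\sigma,\beta)$, and
ordinals $\eta_m$ for $m<n$. Make the following choices, in order:
\begin{itemize}
\item[1.] Choose $\alpha_n \in [\tau_n,\beta)$ so that $S_n$ is not
$(\tau_n,\alpha_n)$-small. This is possible since $S_n \notin \cI$.
Let $\tau_{n+1} = \gamma(\alpha_n)$.
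\item[2.] Choose $\nu_n<\omega_1$ so that
$\nu_n \ge d(\alpha_n,\eta_m)$ for all $m<n$, and so that
$S_{n+1} = S_n \cap W_{\alpha_n,\nu_n}$ is not in $\cJ$. Since
$S_n \notin \cJ$, every large enough $\nu_n$ will do.
\item[3.] Choose $\eta_n \in S_n$ so that the countable family
$\cB_{\alpha_n,\nu_n}$ does not reach $U_{\eta_n}$ at
$(\tau_n,\alpha_n)$. This is possible by (1).
\end{itemize}
Then $\eta_m \in W_{\alpha_n,\nu_n}$ whenever $m \ne n$. For $m<n$ this
is by the choice of $\nu_n$, and for $m>n$ it is because
$\eta_m \in S_{n+1}$.

Each $U_{\eta_n}$ contains $z$, and $z \in X_\beta$. By
Lemma \ref{lemma-delete}, there are an $n$ and a set $K$ in the algebra
generated by $\{U_{\eta_m} : m \ne n\}$ such that $K$ meets
$X_{\tau_{n+1}} = X_{\gamma(\alpha_n)}$ and
$K \cap X_{\tau_n} \subseteq U_{\eta_n}$. By Claim 1, some
$H \in \cB_{\alpha_n,\nu_n}$ meets $X_{\alpha_n}$ and satisfies
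$H \cap X_\sigma \subseteq K$. But then
$H \cap X_{\tau_n} \subseteq U_{\eta_n}$, contradicting (3).
\end{proof}

\begin{theorem}
\label{thm-main}
Assume $(F)$. Then no compact scattered space has a separable
$\omega_2$-chain. In particular, each of $(F)$, $C(\omega_2)$, and
$C^s(\omega_2)$ implies $(B)$.
\end{theorem}
\begin{proof}
Given such a chain, obtain $\tau$ and $S$ from
Lemmas \ref{lemma-aleph1} and \ref{lemma-countable}. For
$\alpha \in [\tau,\omega_2)$, let $\cV_\alpha$ be a countable family
witnessing that $S$ is $(\tau,\alpha)$-small. We may assume that all
members of $\cV_\alpha$ meet $X_\alpha$. Note that
$\cV_\alpha \ne \emptyset$, since $S$ is cofinal. Choose a strictly
increasing sequence $\langle \eta_\xi : \xi<\omega_2 \rangle$ in
$S \setminus \tau$ such that $\cV_{\eta_\zeta+1}$ reaches $U_{\eta_\xi}$
at $(\tau,\eta_\zeta+1)$ whenever $\zeta<\xi$. If instead
$\xi \le \zeta$, then each $H \in \cV_{\eta_\zeta+1}$ contains a point
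of $X_{\eta_\zeta+1}$, and this point lies in
$X_\tau \setminus U_{\eta_\xi}$. Thus
\[
\zeta<\xi \quad\Longleftrightarrow\quad
\exists H \in \cV_{\eta_\zeta+1} \
[\, H \cap E_\tau \subseteq U_{\eta_\xi} \,] .
\]

Identify $2^\omega$ with the space of $\omega$-sequences of subsets of
$E_\tau$. Let $r_\zeta(0) = U_{\eta_\zeta} \cap E_\tau$, and let the
$r_\zeta(n)$, for $n>0$, list the sets $H \cap E_\tau$ with
$H \in \cV_{\eta_\zeta+1}$. The relation
\[
R = \{ (r,r') : \exists n>0 \ [\, r(n) \subseteq r'(0) \,] \}
\]
is $F_\sigma$, and $(r_\zeta,r_\xi) \in R$ iff $\zeta<\xi$. So no
ordinal depends on its predecessors, and yet no two-element set is free.
This contradicts $(F)$. The last assertion follows by
Lemma \ref{lemma-C}.
\end{proof}

We remark that Lemma \ref{lemma-aleph1} needs no hypothesis when the
points of the $E_\alpha$ have character at most $\aleph_1$: take
$\sigma=0$ and $\gamma(\alpha)=\alpha$, and let $\cA_\alpha$ be a union
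of local bases. This applies to the levels of a space as in $(A)$. So
the proof also shows in ZFC that $(A)$ yields a set of reals which is
ordered in type $\omega_2$ by an $F_\sigma$ relation.

It remains to consider forcing extensions. The following notion lets us
treat measure algebras, products, and iterations together:

\begin{definition}
Let $\BBB$ be a ccc complete Boolean algebra. A \emph{coordinate system}
for $\BBB$ consists of an ordinal $\theta$, a coloring of $\theta$ with
at most $2^{\aleph_0}$ colors, complete subalgebras $\BBB_J$ for
$J \subseteq \theta$, and an isomorphism
$\widehat h : \BBB_J \to \BBB_{J'}$ for each bijection $h : J \to J'$
which preserves order and color, such that:
\begin{itemize}
\item[1.] $\BBB_J \subseteq \BBB_{J'}$ whenever $J \subseteq J'$.
\item[2.] $\BBB$ is the union of the $\BBB_J$ for countable $J$, and
each of these has size at most $2^{\aleph_0}$.
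\item[3.] $\widehat{g \circ h} = \widehat g \circ \widehat h$, and
$\widehat{h \res L} = \widehat h \res \BBB_L$ for
$L \subseteq \dom(h)$.
\end{itemize}
The system is \emph{symmetric} iff $\widehat h$ is given, subject to
$(3)$, for all bijections $h$ which preserve color.
\end{definition}

The measure algebra of $2^\theta$ has a symmetric system with one color:
$\BBB_J$ consists of the classes of Baire sets which depend only on
coordinates in $J$. The completion of a ccc finite support product of
copies of one poset of size at most $2^{\aleph_0}$ also has one, with
$\BBB_J$ generated by the factors indexed by $J$. These are the forcings
of \cite{Ku}; they include Cohen forcing and side-by-side random
forcing.

A \emph{Suslin ccc} poset is a ccc poset of reals whose set of
conditions, order, and incompatibility relation are analytic. It is
reinterpreted in each extension by means of its code. Hechler forcing
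and amoeba forcing are examples.

\begin{lemma}
\label{lemma-suslin}
Let $\QQQ_\alpha$, for $\alpha<\theta$, be Suslin ccc posets coded in
the ground model $V$. Then the completion of their finite support
iteration has a coordinate system.
\end{lemma}
\begin{proof}
Color $\alpha$ by the code of $\QQQ_\alpha$. For $J \subseteq \theta$,
let $\PPP_J$ be the finite support iteration which uses $\QQQ_\alpha$ at
each $\alpha \in J$ and is trivial elsewhere. We take its conditions to
be finite functions $p$ with $\dom(p) \subseteq J$, where $p(\alpha)$ is
a nice $\PPP_{J \cap \alpha}$-name for a member of $\QQQ_\alpha$.

We quote two standard facts. First, by Judah and Shelah \cite{IS}, a
Suslin ccc poset $\QQQ$ stays ccc in forcing extensions; and if
$V_0 \subseteq V_1$ are two such extensions, then order and
incompatibility in $\QQQ$ are absolute between them, and every maximal
antichain of $\QQQ^{V_0}$ lying in $V_0$ is maximal in $\QQQ^{V_1}$.
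Second, if the iterands of two finite support iterations are related in
this way at each stage, then the first iteration is a complete suborder
of the second (see \cite{BF} or \cite[Section 2]{Me}). Hence $\PPP_J$ is
a complete suborder of $\PPP_{J'}$ whenever $J \subseteq J'$.

Let $\BBB_J$ be the complete subalgebra generated by $\PPP_J$. By
induction and the ccc, each condition lies in some $\PPP_J$ with $J$
countable, and each such $\PPP_J$ has size at most $2^{\aleph_0}$. This
gives (2). A bijection $h : J \to J'$ which preserves order and color
identifies the recursive definitions of $\PPP_J$ and $\PPP_{J'}$, and
the resulting maps $\widehat h$ satisfy (3).
\end{proof}

We regard a name for a real as a function from $\omega$ into $\BBB$. The
next lemma is the usual isomorphism of names argument, arranged so as to
respect the order of the coordinates.

\begin{lemma}
\label{lemma-thin}
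Let $\kappa = (2^{\aleph_0})^+$, and assume that $\BBB$ has a coordinate
system. Let $\dot c$ and $\dot r_\xi$, for $\xi<\kappa$, be names for
reals. After passing to a cofinal subsequence and reindexing it by
$\kappa$, the following holds. For every strictly increasing
$f : \kappa \to \kappa$, some isomorphism between complete subalgebras
of $\BBB$ fixes $\dot c$ and sends each $\dot r_\xi$ to
$\dot r_{f(\xi)}$. If the system is symmetric, this holds for every
injective $f$.
\end{lemma}
\begin{proof}
Choose countable $J_\xi$ such that $\dot c$ and $\dot r_\xi$ are
$\BBB_{J_\xi}$-names. Call $\xi$ and $\eta$ equivalent iff there is a
bijection $h : J_\xi \to J_\eta$, preserving order and color, with
$\widehat h(\dot c) = \dot c$ and
$\widehat h(\dot r_\xi) = \dot r_\eta$. There are at most
$2^{\aleph_0}$ classes, so we may assume that there is only one. Let
$\langle j_\xi(i) : i<\varepsilon \rangle$ list $J_\xi$ in increasing
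order.

Let $L_\xi = \{\theta\} \cup \bigcup_{\eta<\xi} J_\eta$, and let
$m_\xi(i)$ be the least member of $L_\xi$ which is $\ge j_\xi(i)$. If
$\xi$ has cofinality $\omega_1$, then the range of $m_\xi$ is contained
in $L_\zeta$ for some $\zeta<\xi$. Also
$|L_\zeta|^{\aleph_0}<\kappa$. By Fodor's lemma, there is a stationary
set on which $m_\xi$ is a fixed function $m$ and
$\{i : j_\xi(i) = m(i)\}$ is a fixed set $\Delta$.

Take $\eta<\xi$ in this set, and $i,i'<\varepsilon$. If $i \in \Delta$,
then $j_\xi(i) = j_\eta(i)$, so $j_\eta(i')$ and $j_\xi(i)$ compare as
$i'$ and $i$ do. If $i \notin \Delta$, then $j_\xi(i) \notin L_\xi$; so
$j_\eta(i') \ne j_\xi(i)$, and $j_\eta(i')<j_\xi(i)$ iff
$j_\eta(i')<m(i)$. Since $m(i) \in L_\eta$, the last inequality is
equivalent to $m(i')<m(i)$ when $i' \in \Delta$, and to
$m(i') \le m(i)$ when $i' \notin \Delta$. Thus the comparison depends
only on $i$ and $i'$, with equality iff $i=i' \in \Delta$.

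Pass to this subsequence. For injective $f$, the rule
$h(j_\xi(i)) = j_{f(\xi)}(i)$ now defines a bijection from
$\bigcup_\xi J_\xi$ onto $\bigcup_\xi J_{f(\xi)}$ which preserves color.
It also preserves order if $f$ is increasing. By (3), $\widehat h$ is as
required.
\end{proof}

\begin{theorem}
\label{thm-sym}
Assume that $V$ satisfies CH and that $\BBB$ has a symmetric coordinate
system. Then $(F)$ holds in the generic extension $V[G]$. In particular,
it holds after adding any number of Cohen reals, random reals, or
side-by-side random reals to $V$.
\end{theorem}
\begin{proof}
Let $R$ and the $r_\xi$ satisfy the hypothesis of $(F)$ in $V[G]$.
Choose names $\dot r_\xi$, and a name $\dot c$ for a code of $R$, so
that this hypothesis has Boolean value $1$; this is possible because $R$
can be replaced by $\emptyset$ wherever the hypothesis fails. Pass to a
subsequence as in Lemma \ref{lemma-thin}.

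Given distinct $\xi, \eta_0, \ldots, \eta_{k-1}$, take an injection $f$
with $f(k)=\xi$ and $f(i)=\eta_i$ for $i<k$. The statement
$(\dot r_k, \dot r_0, \ldots, \dot r_{k-1}) \in \dot R$ has value $0$.
By absoluteness, the value of such a statement can be computed in any
complete subalgebra which carries the names involved. So the isomorphism
for $f$ shows that
$(\dot r_\xi, \dot r_{\eta_0}, \ldots, \dot r_{\eta_{k-1}}) \in \dot R$
has value $0$ as well. Hence the whole subsequence is free.
\end{proof}

Without symmetry, we use a rank argument. Kunen's lower bound in
\cite{Ku} comes from splitting a clopen set by sets of smaller and
smaller index, and his upper bound needs arbitrary permutations of the
indices. An iteration only lets us shift indices, so we shall split by
sets of larger and larger index.

\begin{definition}
\label{def-rank}
Let $\vec A = \langle A_\xi : \xi<\kappa \rangle$ be a sequence of
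subsets of a set $D$, with complements taken in $D$. For $p$ in the set
$\Fn(\kappa,2)$ of finite partial functions, let
$A_p = D \cap \bigcap_{\xi \in \dom(p)} A_\xi^{p(\xi)}$. Define
$P_\beta = P_\beta(\vec A) \subseteq \Fn(\kappa,2)$ by:
\begin{itemize}
\item[1.] $p \in P_0$ iff $A_p \ne \emptyset$.
\item[2.] $p \in P_{\beta+1}$ iff $p \in P_\beta$ and, for cofinally
many $\eta<\kappa$, both $p \cup \{(\eta,0)\}$ and
$p \cup \{(\eta,1)\}$ are in $P_\beta$.
\item[3.] At limit stages, take the intersection.
\end{itemize}
Let $\rank(\vec A)$ be the least $\beta$ such that
$P_\beta = P_{\beta+1}$.
\end{definition}

\begin{lemma}
\label{lemma-bigrank}
Let $\kappa \ge \omega_2$ be regular. Let
$\langle X_\alpha : \alpha<\kappa \rangle$ be a separable $\kappa$-chain
in a compact scattered space $X$, with $E_\alpha$ and $U_\alpha$ as in
$(*)$. If $D$ is dense in $X$ and $A_\xi = U_\xi \cap D$, then
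$\rank(\vec A) \ge \kappa$.
\end{lemma}
\begin{proof}
Define $U_p \subseteq X$ in the same way as $A_p$; then $p \in P_0$ iff
$U_p \ne \emptyset$. If $P_\beta = P_{\beta+1} \ne \emptyset$, then
repeated splitting within $P_\beta$ produces a Cantor scheme. So it is
enough to show that $P_\beta \ne \emptyset$ for all $\beta<\kappa$.

Say that $\tau<\kappa$ \emph{works for} $\beta$ iff $P_\beta$ contains
every $p$ such that $\dom(p) \cap \tau = \emptyset$ and $U_p$ meets
$X_\tau$. In that case all larger $\tau$ work too, and $P_\beta$
contains the empty function. We prove by induction on $\beta<\kappa$
that some $\tau$ works for $\beta$. Clearly $0$ works for $0$, and at
limits we take a supremum.

Suppose that $\tau$ works for $\beta$ and nothing works for $\beta+1$.
Recursively choose increasing ordinals $\sigma_i \in [\tau,\kappa)$ and
functions $p_i$, for $i<\omega_1$, as follows. Let $p_i$ witness that
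$\sigma_i$ does not work for $\beta+1$. Then
$p_i \in P_\beta \setminus P_{\beta+1}$. So we can take $\sigma_{i+1}$
above $\dom(p_i)$ such that, for each $\eta \ge \sigma_{i+1}$, one of
the two extensions of $p_i$ at $\eta$ is not in $P_\beta$.

Let $Y_i = U_{p_i} \cap X_\tau$. Since $\tau$ works for $\beta$, the set
$Y_i$ is contained in or disjoint from $U_\eta$ for each
$\eta \ge \sigma_{i+1}$. Hence, for $i<j$, either $Y_i \subseteq Y_j$ or
$Y_i \cap Y_j = \emptyset$. Also, $p_i$ takes the value $0$ somewhere:
otherwise $Y_i$ would contain $X_{\sigma_{i+1}}$, which meets both
$U_{\sigma_{i+1}}$ and its complement. So for $i<j$, the set $Y_i$
misses $X_{\sigma_j}$, while $Y_j$ meets it. In particular,
$Y_i \ne Y_j$.

Each $Y_i$ meets $E_\tau$, so uncountably many of them have a point in
common. These form a strictly increasing $\omega_1$-sequence of clopen
subsets of $X_\tau$. That is impossible, since $X_\tau$ is separable.
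\end{proof}

\begin{lemma}
\label{lemma-smallrank}
In $V$, let $\kappa = (2^{\aleph_0})^+$, and let $\BBB$ have a
coordinate system. Then in $V[G]$, every $\kappa$-sequence of subsets of
$\omega$ has a cofinal subsequence of countable rank.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma-thin} to names for the terms of the sequence, and
let $\vec A$ denote the resulting subsequence. Working in $V$, for
$p \in \Fn(\kappa,2)$, let $Z_p$ be the set of $\beta$ such that some
condition forces
$p \in P_\beta(\vec A) \setminus P_{\beta+1}(\vec A)$. By the ccc, $Z_p$
is countable.

Given $p$, let $f$ be the increasing enumeration of $\dom(p)$ together
with all ordinals in $\kappa$ above $\dom(p)$. Then $p \circ f$ has
domain $|p|$. Since the range of $f$ contains a final segment of
$\kappa$, induction on $\beta$ shows that, for all
$q \in \Fn(\kappa,2)$,
\[
q \in P_\beta(\vec A \circ f) \quad\Longleftrightarrow\quad
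q \circ f^{-1} \in P_\beta(\vec A) .
\]
Definition \ref{def-rank} is absolute between $V[G]$ and its
intermediate models, and an isomorphism of complete subalgebras carries
the name for $\vec A$ to the name for $\vec A \circ f$. It follows that
$Z_p = Z_{p \circ f}$.

Thus $\bigcup_p Z_p = \bigcup \{Z_s : s \in 2^{<\omega}\}$ is countable.
If $\beta<\omega_1$ is outside this set, then
$P_\beta(\vec A) = P_{\beta+1}(\vec A)$ is forced.
\end{proof}

\begin{theorem}
\label{thm-iter}
In $V$, let $\kappa = (2^{\aleph_0})^+$, and let $\BBB$ have a
coordinate system. Then in $V[G]$, no compact scattered space has a
separable $\kappa$-chain. In particular, if $V$ satisfies CH, then $(B)$
holds after every finite support iteration, of any length, of Suslin ccc
posets coded in $V$.
\end{theorem}
\begin{proof}
By the ccc, $\kappa$ is regular and $\kappa \ge \omega_2$ in $V[G]$.
Suppose that $X$ has such a chain. We may assume that $X = X_0$, and
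identify $E_0$ with $\omega$. Every cofinal subsequence of the chain,
with the corresponding $E_\alpha$ and $U_\alpha$, still satisfies $(*)$.
So by Lemma \ref{lemma-bigrank}, every cofinal subsequence of
$\langle U_\xi \cap \omega : \xi<\kappa \rangle$ has rank at least
$\kappa$. This contradicts Lemma \ref{lemma-smallrank}. The last
assertion follows by Lemma \ref{lemma-suslin}.
\end{proof}

Iterating amoeba forcing, we see that $(B)$ is consistent with an
arbitrarily large continuum which equals the additivity of Lebesgue
measure. In such a model $(F)$ fails, so the implication from $(F)$ to
$(B)$ cannot be reversed.

\begin{thebibliography}{9}

\bibitem{BS} J. E. Baumgartner and S. Shelah,
Remarks on superatomic Boolean algebras,
\textit{Ann. Pure Appl. Logic} 33 (1987) 109--129.

\bibitem{BF} J. Brendle and V. Fischer,
Mad families, splitting families and large continuum,
\textit{J. Symbolic Logic} 76 (2011) 198--208.

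\bibitem{IS} J. I. Ihoda (H. Judah) and S. Shelah,
Souslin forcing,
\textit{J. Symbolic Logic} 53 (1988) 1188--1207.

\bibitem{JSSS} I. Juh\'asz, S. Shelah, L. Soukup, and
Z. Szentmikl\'ossy,
Cardinal sequences and Cohen real extensions,
\textit{Fund. Math.} 181 (2004) 75--88; arXiv:math/0404322.

\bibitem{JSS} I. Juh\'asz, L. Soukup, and Z. Szentmikl\'ossy,
Combinatorial principles from adding Cohen reals,
in \textit{Logic Colloquium '95 (Haifa)}, Springer, 1998, pp. 79--103;
arXiv:math/9605211.

\bibitem{Ju} W. Just,
Two consistency results concerning thin-tall Boolean algebras,
\textit{Algebra Universalis} 20 (1985) 135--142.

\bibitem{Ku} K. Kunen,
Compact scattered spaces in forcing extensions,
\textit{Fund. Math.} 185 (2005) 261--266; arXiv:math/0408039.

\bibitem{Me} D. A. Mej\'{\i}a,
Matrix iterations with vertical support restrictions,
arXiv:1803.05102.

\end{thebibliography}

\end{document}
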